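\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\git}{/\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Stratifying quotient stacks by orbit cycles}
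\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a linear algebraic group $H$ act on a projective scheme $X$ over an algebraically closed field of any characteristic. We show that $[X/H]$ has a stratification, depending only on the stack and compatible with closed immersions, whose strata have quasi-projective coarse moduli spaces. No grading of the unipotent radical and no linearisation is needed. The construction also applies to instability strata in geometric invariant theory and in moduli stacks. The result becomes false if $X$ is only assumed quasi-projective, or only complete.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a linear algebraic group over an algebraically closed field $\kk$, acting on a projective scheme $X$. Our purpose is to divide the stack $[X/H]$ canonically into strata which have coarse moduli spaces.

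B\'erczi, Hoskins and Kirwan \cite[Theorem 1.1]{BHK} stratify $X$ by invariant subschemes with geometric quotients, compatibly with restriction to invariant closed subschemes. They assume that $\kk$ has characteristic $0$ and that the unipotent radical of $H$ is internally graded, which excludes, for instance, every nontrivial unipotent group. Their strata are defined by a recursion involving blow-ups, and depend on the presentation of the stack, the grading, an ample linearisation and an inner product.

When $H=G$ is reductive, the last two choices determine the Hesselink--Kempf--Kirwan--Ness (HKKN) stratification $X=\bigsqcup_\beta S_\beta$. Here $S_\beta=GY_\beta^{ss}$, and a one-parameter subgroup (1-PS) $\lambda_\beta$ with centraliser $L_\beta$ gives a retraction $p_\beta:Y^{ss}_\beta\to Z^{ss}_\beta$ (see \S\ref{sec hkkn}). The stratification of \cite{BHK} refines this one. It has the connected components of $GZ_\beta^{ss}$ and $S_\beta\setminus GZ_\beta^{ss}$ among its strata whenever
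\begin{equation}\label{dagger}
\dim G_z=\dim\lambda_\beta(\GG_m)\quad\text{for every }z\in Z_\beta^{ss},\tag{$\dagger$}
\end{equation}
where $G_z$ denotes the stabiliser.

We will remove both assumptions of \cite{BHK} by a different construction. To a point $x$ we attach its orbit closure, counted with a multiplicity coming from the stabiliser $H_x$. We then ask that this cycle vary continuously along each stratum. This condition can be tested numerically. Given any embedding $X\subseteq\PP^n$, the \emph{type} of $x$ is, in characteristic $0$, the triple
\[
\tau(x)=\bigl(\dim Hx,\ \ \dim H_x/R_u(H_x),\ \ |\pi_0(H_x)|\cdot\deg\overline{Hx}\bigr),
\]
where $R_u$ denotes the unipotent radical. Definition \ref{def type} gives the variant used in positive characteristic. The \emph{components} of an invariant subset will mean the $H$-sweeps of its connected components, and strata carry their reduced structure.

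\begin{thm}\label{main}
Let $H$ be any linear algebraic group acting on a projective scheme $X$ over an algebraically closed field of any characteristic. The components of the level sets of $\tau$ form a stratification $\{\cS_\gamma\mid\gamma\in\Gamma\}$ of $X$ by invariant locally closed subschemes, with the following properties.
\begin{enumerate}[label=\emph{\roman*})]
\item The set $\Gamma$ is finite and has a partial order for which $\overline{\cS_\gamma}\subseteq\bigcup_{\gamma'\geqslant\gamma}\cS_{\gamma'}$.
\item Each $\cS_\gamma$ has a quasi-projective geometric quotient, which is a coarse moduli space for $[\cS_\gamma/H]$.
\item If $\phi:X'\to X$ is an equivariant closed immersion, the strata of $X'$ are the components of the sets $\phi^{-1}(\cS_\gamma)$. In characteristic $0$ this holds for every finite equivariant morphism $\phi$.
\item The stratification depends only on the $\kk$-stack $[X/H]$, and not on its presentation or on the embedding of $X$.
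\item If $H$ is reductive, it refines the HKKN stratification for every ample linearisation and every invariant inner product.
\end{enumerate}
\end{thm}

If one HKKN stratification is singled out, we can take orbit closures inside each $S_\beta$ instead of $X$. This gives a coarser stratification, which does not cut up the stable locus. Put
\[
Z_\beta^\dagger=\{z\in Z_\beta^{ss}\mid L_\beta z\text{ is closed in }Z_\beta^{ss}\text{ and }\dim G_z=\dim\lambda_\beta(\GG_m)\}
\]
and $S_\beta^\dagger=G\,p_\beta^{-1}(Z_\beta^\dagger)$. Thus $Z_0^\dagger=S_0^\dagger$ is the stable locus $X^s$. If \eqref{dagger} holds, then $Z_\beta^\dagger=Z^{ss}_\beta$ and $S_\beta^\dagger=S_\beta$.

\begin{thm}\label{main2}
Let a reductive group $G$ act on a projective scheme $X$, in any characteristic, and fix an ample linearisation and an invariant inner product. Each $S_\beta$ has a stratification depending only on the stack $[S_\beta/G]$, such that the resulting refinement of the HKKN stratification has the following properties.
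\begin{enumerate}[label=\emph{\alph*})]
\item It satisfies i), ii) and iii) of Theorem \ref{main}, where $X'$ carries the pulled back linearisation. It is refined by the stratification of Theorem \ref{main}.
\item For every $\beta$, the connected components of $GZ_\beta^\dagger$ and of $S_\beta^\dagger\setminus GZ_\beta^\dagger$ are strata.
\end{enumerate}
\end{thm}

These two theorems give stratifications with all the properties listed in \cite[Theorem 1.1]{BHK}, although we do not claim that the strata always agree with those of \cite{BHK}. The remaining hypothesis, that $X$ be projective, is needed: for quasi-projective varieties, and also for complete varieties, ii) and iii) are incompatible already when $H=\GG_m$ (Proposition \ref{sharp}).

That some stratification with geometric quotients exists follows by induction from Rosenlicht's theorem \cite{Ro}, and Dixmier and Raynaud \cite{DR} showed how to choose the open set at each step canonically. The issue is therefore to control the strata, as in iii)--v) and b). Mapping generic orbits to a Chow variety goes back to \cite{Ro} and underlies the Chow quotient \cite{Ka}. For finite stabilisers, the last entry of $\tau$ is the predegree of Aluffi and Faber \cite{AF}.

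Since \cite{BHK}, Modin \cite{Mo} has extended the construction of quotients by graded unipotent groups to arbitrary characteristic and to $\Theta$-strata. Hamilton, Hoskins and Jackson \cite{HHJ} and Cooper and Modin \cite{CM} have developed relative and stack-theoretic versions of non-reductive GIT. These results often yield projective quotients, which we do not attempt here. They require a grading and a hypothesis on unipotent stabilisers, such as flatness. Ib\'a\~nez N\'u\~nez \cite{IN} constructs functorial refinements of $\Theta$-stratifications from a norm. His strata carry canonical filtrations, but are not required to have coarse moduli spaces.

To treat moduli stacks, \cite[\S4]{BHK} assumes that the refined stratifications of an exhausting sequence of quotient stacks are compatible. Since our construction is intrinsic, it is enough to have a $\Theta$-stratification in the sense of Halpern-Leistner \cite{HL}.

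\begin{thm}\label{main3}
Let $\cM$ be an increasing union of open substacks $[V_i/\GL_{n_i}]$, where the $V_i$ are quasi-separated algebraic spaces of finite type over $\kk$. Let $\mathfrak S$ be a quasi-compact stratum, possibly the semistable one, of a $\Theta$-stratification of $\cM$. Suppose that its centre has a quasi-projective adequate moduli space. Then $\mathfrak S$ has a finite stratification whose strata have quasi-projective coarse moduli spaces. It depends only on the stack $\mathfrak S$, and is compatible with closed substacks as in Theorem \ref{main} iii).
\end{thm}

We collect background material in \S\ref{sec back}. In \S\ref{sec cycles} we study limits of orbit cycles and construct the quotients. Theorems \ref{main} and \ref{main2} are proved in \S\ref{sec strat}, which ends with the counterexamples. Theorem \ref{main3} is proved in \S\ref{sec stacks}, and \S\ref{sec appl} gives two applications.

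\section{Arcs, Chow forms and instability}\label{sec back}

Schemes with a group action are separated and of finite type. Linear algebraic groups are smooth, reductive groups are connected, and stabilisers are scheme-theoretic. Invariants of a non-closed point are computed at a geometric point over it.

\subsection{Arcs}
Let $R=\kk[[t]]$ and $K=\kk((t))$, and let $\bar R$ be the integral closure of $R$ in $\bar K$. The special fibre of an $R$-scheme is marked by a subscript $0$. An \emph{arc} in $X$ is a $\kk$-morphism $f:\Spec R\to X$. We always write $x$ for its special point and $\eta$ for its geometric generic point. To \emph{ramify} is to replace $R$ by its integral closure in a finite extension of $K$, which is again a power series ring over $\kk$.

\begin{lemma}\label{arcs}
A constructible set $C\subseteq X$ is closed if every arc with $\eta\in C$ has $x\in C$. Hence, if an invariant locally closed set $S$ is divided into finitely many invariant constructible parts, and every arc in $S$ lies in one part, then the parts are unions of components of $S$.
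\end{lemma}

\begin{proof}
A closed point of $\overline C\setminus C$ would lie on an irreducible curve with generic point in $C$. Normalising and completing this curve gives an arc. In the second statement it follows that every part is closed in $S$.
\end{proof}

\subsection{Chow forms}
An effective $r$-cycle of degree $\delta$ in $\PP^n$ is determined by its Chow form $[\Phi]\in\PP(W)$. Here $W$ is the space of polynomials in $r+1$ linear forms $u_0,\dots,u_r$ which are homogeneous of degree $\delta$ in each. We use two standard facts (\cite[Chapter 3]{GKZ}, \cite[\S5.4]{GIT}).
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Suppose that the linear space $\{u_j=0\text{ for }j\ne i\}$ meets the cycle properly, in $\sum_l[p_l]$. Then, as a function of $u_i$, the form $\Phi$ is a nonzero multiple of $\prod_lu_i(p_l)$.
\item\label{C2} The Chow forms of the fibres of a flat family of $r$-dimensional closed subschemes of $\PP^n$ define a morphism on the base.
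\end{enumerate}

\subsection{The HKKN stratification}\label{sec hkkn}
Let a reductive group $G$ act on a projective scheme $X$ with an ample linearisation $\cL$. Fix a Weyl-invariant rational inner product on the cocharacters of a maximal torus. Write $\mu(x,\lambda)$ for Mumford's weight, so that $x$ is semistable when $\mu(x,\lambda)\geqslant0$ for all $\lambda$.

Each of the finitely many HKKN indices $\beta$ determines a 1-PS $\lambda_\beta$, which is trivial if $\beta=0$ and which we take to be primitive otherwise. Let $P_\beta=U_\beta\rtimes L_\beta$ be its parabolic subgroup. The following hold in every characteristic (\cite{He,Ke,Ne}, \cite[\S\S12--13]{Ki}).
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} We have $S_0=X^{ss}$. For $x\in S_\beta$ with $\beta\neq0$, the maximum of $-\mu(x,\lambda)/\|\lambda\|$ is $\|\beta\|$. The set $X_{\leqslant d}=\bigcup_{\|\beta\|\leqslant d}S_\beta$ is open, and $S_\beta$ is closed in $X_{\leqslant\|\beta\|}$.
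\item\label{H2} There is a $P_\beta$-invariant locally closed set $Y_\beta^{ss}$ such that $G\times^{P_\beta}Y_\beta^{ss}\to S_\beta$ is finite and bijective on geometric points.
\item\label{H3} The action of $\lambda_\beta$ on $Y^{ss}_\beta$ extends to the monoid $\Af^1$. The map $p_\beta(y)=\lambda_\beta(0)y$ is an affine retraction onto the fixed locus $Z_\beta^{ss}$, and $p_\beta(uly)=l\,p_\beta(y)$ for $u\in U_\beta$ and $l\in L_\beta$. The set $Z_\beta^{ss}$ is the semistable locus for a linear action of $L_\beta/\lambda_\beta(\GG_m)$ on a projective scheme.
\end{enumerate}

\section{Orbit cycles and geometric quotients}\label{sec cycles}

In this section $X$ is an $H$-scheme which need not be projective.

\subsection{The type of a point}

\begin{definition}\label{def type}
For a geometric point $x$ of $X$, let $H_x^\circ$ be the reduced identity component of $H_x$. Define a subgroup $N_x\leqslant H_x$ and an integer $\kappa(x)$ as follows.
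\begin{enumerate}
\item In characteristic $0$, put $N_x=H_x^\circ$ and $\kappa(x)=\dim H_x^\circ/R_u(H_x^\circ)$.
\item In characteristic $p>0$, put $N_x=H_x^\circ$ and $\kappa(x)=1$ if $H_x^\circ$ is a torus, possibly trivial. Otherwise put $N_x=H_x$ and $\kappa(x)=0$.
\end{enumerate}
Let $r(x)=\dim Hx$, and let $m(x)=[H_x:N_x]$ be the length of the finite scheme $H_x/N_x$. The \emph{orbit cycle} of $x$ is the cycle $c(x)=m(x)[\overline{Hx}]$ on $X$.

Suppose that an immersion $X\subseteq\PP^n$ is given; it need not be equivariant. Let $\bar c(x)$ be the closure of $c(x)$ in $\PP^n$, and let $\delta(x)$ be its degree. The \emph{type} of $x$ is $\tau(x)=(r(x),\kappa(x),\delta(x))$. Types are ordered lexicographically.
\end{definition}

\begin{rmk}\label{constructible}
These data commute with extension of the algebraically closed field and vary constructibly. Indeed, let $T\subseteq X$ be an irreducible subvariety. For its generic point, the groups $H_x$, $H_x^\circ$, $R_u(H_x^\circ)$ and the orbit closure are defined over a finite extension of $\kk(T)$. They spread out to flat families over a finite cover of a dense open subset of $T$. After shrinking, the fibres of these families are the corresponding objects at every point, since smoothness, connectedness, unipotence, reductivity, geometric reducedness and density all spread out.

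By Noetherian induction, $\tau$ takes finitely many values and has constructible level sets. For the same reason $\{(h,x)\mid h\in N_x\}$ is constructible in $H\times X$. By \ref{C2}, so is the graph of the Chow form of $\bar c(x)$ over each level set.
\end{rmk}

\subsection{Limits along arcs}
Let $f$ be an arc. We always have $r(x)\leqslant r(\eta)$. After ramifying, $N_\eta$ is defined over $K$. Its closure $\cN\subseteq H_R$ is a flat subgroup scheme fixing $f$, so $\cN_0\subseteq H_x$. The next lemma is related to results of Prasad and Yu \cite{PY}; we give a direct proof.

\begin{lemma}\label{stab}
Suppose that $r(x)=r(\eta)$. Then $\kappa(x)\leqslant\kappa(\eta)$, and if equality holds then $\cN_0\subseteq N_x$. If $H_x^\circ$ is a torus, then $\cN$ is a split torus after ramifying.
\end{lemma}

\begin{proof}
Embed $H$ in $\GL_l$. After ramifying, let $\mathcal K\subseteq\GL_{l,R}$ be the closure of $H_\eta^\circ$. It is flat, and by dimension the reduced identity component of $\mathcal K_0$ is $H_x^\circ$.

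Suppose first that $H_x^\circ$ is a torus, of dimension $e$. Let $\chi:\GL_l\to\Af^l$ be the characteristic polynomial. Then $\chi:\mathcal K\to\Af^l_R$ is quasi-finite at the identity of $\mathcal K_0$, and so at the identity of $\mathcal K_K$. Thus $H_\eta^\circ$ has no unipotent subgroup of positive dimension and is a torus. Ramify so that $\mathcal K_K\cong\GG_{m,K}^e$, and let $\sigma:\GG_m^e\to\GL_l$ be the diagonal representation over $\kk$ with the same weights and multiplicities.

The eigenvalues of any $g\in\mathcal K(\bar R)$ are units, and the weights generate the character group. So $g$ defines a point of $\GG_m^e(\bar R)$, whose reduction $\bar g$ satisfies $\chi(\sigma(\bar g))=\chi(g(0))$. By flatness every point of $H_x^\circ$ occurs as some $g(0)$. As $\dim\chi(H_x^\circ)=e$, the points $\bar g$ are dense in $\GG_m^e$. Choose $g$ so that distinct weights take distinct values at $\bar g$. By Lagrange interpolation the projections onto the weight spaces of $K^l$ lie in $\bar R[g]$, so they have entries in $\bar R\cap K=R$. Hence $\mathcal K$ is $\GL_l(R)$-conjugate to $\sigma(\GG_m^e)_R$.

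This proves the last assertion. It also proves the lemma in characteristic $p$, where the case $\kappa(x)=0$ is trivial because then $N_x=H_x$.

In characteristic $0$ the group scheme $\mathcal K=\cN$ is smooth. Let $L$ be a Levi subgroup of $H_x^\circ$. Since $L$ has no higher cohomology, its inclusion in $\mathcal K_0$ lifts compatibly modulo all powers of $t$, and the lifts are compatibly conjugate in $\GL_l$ to the constant one \cite[Exp.~III, \S2]{SGA3}. After conjugating by an element of $\GL_l(R)$ we may therefore assume that $L_R\subseteq\mathcal K$. As $L_K$ meets $U=R_u(\mathcal K_K)$ trivially, we get $\kappa(x)\leqslant\kappa(\eta)$.

If equality holds, then $\mathcal K_K=U\rtimes L_K$. Choose a $\mathcal K_K$-stable flag in $K^l$ on whose graded pieces $U$ acts trivially, and intersect it with $R^l$. This gives a homomorphism $\rho:\mathcal K\to\GL(\gr R^l)$. The flag splits $L$-equivariantly over $R$, so $\rho|_{L_R}$ is a closed immersion. The map $\rho$ factors through $\rho(L_R)$ over $K$, and hence over $R$ by flatness. Therefore $\mathcal K_0=\ker\rho_0\rtimes L$. The kernel is unipotent and so connected, which gives $\mathcal K_0=H_x^\circ$.
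\end{proof}

Let $O_f\subseteq X_R$ be the schematic image of the map $H_R\to X_R$, $h\mapsto hf$. It is flat over $R$, and its geometric generic fibre is $\overline{H\eta}$. Thus $m(\eta)[O_{f,0}]$ is the limit of $c(\eta)$.

\begin{definition}
The arc $f$ is \emph{steady} in $X$ if $\kappa(x)=\kappa(\eta)$ and $m(\eta)[O_{f,0}]=c(x)$.
\end{definition}

Steadiness forces $r(x)=r(\eta)$. It is unchanged by ramifying and by translating $f$ by an element of $H(R)$.

Assume that $r$ and $\kappa$ agree at $x$ and $\eta$. The quotient $F=H_R/\cN$ is a smooth separated algebraic space over $R$ \cite[Tag 04S6]{St}. It is quasi-finite over $X_R$, and hence is a scheme. Let $a:\overline F\to X_R$ be the normalisation of $X_R$ in $F$. Then $a$ is finite, and $\overline F$ is normal and flat over $R$. By Zariski's main theorem $\overline F$ contains $F$ as a dense open subscheme. The action of $H$ extends to $\overline F$, since normalisation commutes with smooth base change.

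\begin{lemma}\label{limit}
In this situation the cycle $m(\eta)[O_{f,0}]-c(x)$ is effective. It vanishes, so that $f$ is steady, if and only if $\cN_0=N_x$ and $F_0$ is dense in $\overline F_0$.
\end{lemma}

\begin{proof}
We have $a_*[\overline F_K]=m(\eta)[O_{f,K}]$. Proper pushforward commutes with specialisation \cite[\S20.3]{Fu}, so $a_*[\overline F_0]=m(\eta)[O_{f,0}]$. The smooth open subscheme $F_0=H/\cN_0$ of $\overline F_0$ has degree $[H_x:\cN_0]$ over $Hx$. By Lemma \ref{stab} we obtain
\[
m(\eta)[O_{f,0}]=[N_x:\cN_0]\,c(x)+a_*D,
\]
where $D$ is the part of $[\overline F_0]$ supported outside $F_0$. As $a$ is finite and $D$ is effective, $a_*D$ vanishes only if $D$ does.
\end{proof}

\begin{lemma}\label{lift}
Let $f$ be steady, and let $f'$ be an arc with generic point in $H(\bar K)\eta$ and special point in $Hx$. After ramifying, $f'=hf$ for some $h\in H(R)$.
\end{lemma}

\begin{proof}
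After ramifying, the generic point of $f'$ lifts to $F(K)$. As $a$ is finite, this lift extends to a section of $\overline F$. The set $\overline F_0\setminus F_0$ is invariant and has dimension less than $r(x)$, so its image misses $Hx$. The section therefore lies in $F$. Since $H_R\to F$ is faithfully flat, it lifts to $H_R$ after ramifying again.
\end{proof}

Now fix an immersion $X\subseteq\PP^n$, and let $\overline O_f$ be the closure of $O_f$ in $\PP^n_R$.

\begin{prop}\label{semicont}
Every arc satisfies $\tau(x)\leqslant\tau(\eta)$. Equality holds if and only if $f$ is steady and $O_{f,0}$ is dense in $\overline O_{f,0}$. In that case $\bar c(x)$ is the limit of $\bar c(\eta)$. The sets $\{\tau\leqslant\tau_0\}$ are closed, so the level sets of $\tau$ are locally closed.
\end{prop}

\begin{proof}
By Lemma \ref{stab} we may assume that $r$ and $\kappa$ agree at $x$ and $\eta$. The limit $m(\eta)[\overline O_{f,0}]$ of $\bar c(\eta)$ has degree $\delta(\eta)$ by flatness. It is the sum of the closure of $m(\eta)[O_{f,0}]$ and of the components which miss the open subscheme $O_{f,0}$, with positive multiplicities. Now apply Lemma \ref{limit}. The last assertion follows from Remark \ref{constructible} and Lemma \ref{arcs}.
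\end{proof}

\subsection{Quotients of the level sets}
A level set need not be normal, so continuity of its orbit cycles does not by itself give a morphism to a Chow variety.

\begin{prop}\label{chow}
If $S$ is a component of a level set of $\tau$, there is an invariant morphism from $S$ to a projective space whose nonempty geometric fibres are single orbits.
\end{prop}

\begin{proof}
Let $(r,\kappa,\delta)$ be the type, and let $[\Phi_y]\in\PP(W)$ be the Chow form of $\bar c(y)$. It depends only on the orbit of $y$. It also determines this orbit, because an orbit is open and dense in its closure.

\medskip\noindent\textbf{Case 1.} Suppose that the characteristic is $p>0$. The graph $\Delta\subseteq S\times\PP(W)$ of $y\mapsto[\Phi_y]$ is constructible. It is closed by Proposition \ref{semicont}, \ref{C2} and Lemma \ref{arcs}. With its reduced structure it is proper over $S$ and bijective on geometric points, so $\Delta\to S$ is a finite universal homeomorphism. Hence $\cO_\Delta^{p^e}\subseteq\cO_S$ for some $e$. Raising the coordinates of $[\Phi_y]$ to the power $p^e$ gives the required morphism.

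\medskip\noindent\textbf{Case 2.} Suppose that the characteristic is $0$. We show that $y\mapsto[\Phi_y]$ is a morphism. As $S$ is reduced, it is enough to do so on an \'etale neighbourhood of each closed point $x$.

Take general linear forms $u_1,\dots,u_r$. Their zero set $\Lambda$ meets the closure of $Hx$ in $\PP^n$ only in points of $Hx$, and does so transversally. Its preimage in $H/N_x$ consists of $\delta$ cosets $h_1N_x,\dots,h_\delta N_x$. By transversality the scheme
\[
A=\{(h,y)\in H\times S\mid hy\in\Lambda\}
\]
is smooth over $S$, of relative dimension $\dim H-r$, at each $(h_i,x)$. On an \'etale neighbourhood of $x$ we can thus choose sections $h_i(y)$ of this smooth locus with $h_i(x)=h_i$. Each $h_i(y)y$ is a point of transversal intersection of $Hy$ and $\Lambda$.

The set $\{(h,y)\mid h\in N_y\}$ is closed in $H\times S$, by Lemmas \ref{stab} and \ref{arcs}. After shrinking the neighbourhood, the $\delta$ cosets $h_i(y)N_y$ are therefore distinct. The map $H/N_y\to Hy$ has degree $m(y)$. So the points $h_i(y)y$ include at least $\delta/m(y)=\deg\overline{Hy}$ distinct isolated points of $\overline{Hy}\cap\Lambda$, where the closure is taken in $\PP^n$. By the refined B\'ezout theorem \cite[Example 12.3.1]{Fu}, this intersection has at most $\deg\overline{Hy}$ irreducible components. Hence it consists of these points, and each occurs exactly $m(y)$ times. In other words,
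\[
\bar c(y)\cdot\Lambda=\sum_{i=1}^\delta[h_i(y)y].
\]
By \ref{C1}, for general $u_0$ and $v_0$ the ratio
\[
\frac{\Phi_y(u_0,u_1,\dots,u_r)}{\Phi_y(v_0,u_1,\dots,u_r)}=\prod_{i=1}^\delta\frac{u_0}{v_0}\bigl(h_i(y)y\bigr)
\]
is regular on an \'etale neighbourhood of $x$. The same argument applies to each of the $r+1$ entries. Changing one entry at a time, we see that $\Phi_y(u)/\Phi_y(v)$ is regular on such a neighbourhood for general tuples $u$ and $v$. Evaluations at finitely many general tuples $u$ form a basis of $W^*$, so $y\mapsto[\Phi_y]$ is a morphism there.

\medskip In both cases the morphism is invariant because $H\times S$ is reduced.
\end{proof}

The next step is a form of Zariski's main theorem. Its proof uses flat slices, as in \cite{KM}.

\begin{prop}\label{zmt}
Let $\psi:S\to B$ be an invariant morphism from an $H$-scheme to a projective scheme, whose nonempty geometric fibres are single orbits. Then $S$ has a universally open geometric quotient $q:S\to M$ with $M$ quasi-projective.
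\end{prop}

\begin{proof}
Let $\overline M$ be the relative spectrum of the integral closure of $\cO_B$ in $(\psi_*\cO_S)^H$, and let $q:S\to\overline M$ be the induced map. This construction commutes with \'etale base change on $B$ \cite[Tag 03GE]{St}.

Let $x\in S$ be a closed point. Choose $r=\dim Hx$ functions near $x$ whose zero scheme $C$ has $x$ as an isolated point of $C\cap Hx$. Then $C\to B$ is quasi-finite at $x$. The action map $H\times C\to S$ is isomorphic to the projection of $\{(h,y)\mid h^{-1}y\in C\}$ to $S$. Near $(1,x)$ this subscheme of $H\times S$ is defined by $r$ equations, which have a zero set of codimension $r$ in the smooth fibre $H\times\{x\}$. They form a regular sequence on that fibre, so the action map is flat at $(1,x)$. Its flat locus is $H$-invariant, so after shrinking $C$ it is flat.

There are an affine \'etale neighbourhood $B'$ of $\psi(x)$ and an open subscheme $C'\subseteq C\times_BB'$ which is finite over $B'$ and contains a point over $x$ \cite[Tag 02LK]{St}. The set $S'=HC'$ is open in $S\times_BB'$ by flatness. It is also closed, since it is the preimage of the image of $C'$ in $B'$. So it is the preimage of an open and closed subscheme $M'\subseteq\overline M\times_BB'$, defined by the same idempotent.

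By faithful flatness of $H\times C'\to S'$, the ring $\cO(S')^H$ injects into $\cO(C')$. It is therefore finite over $\cO(B')$. It follows that $M'=\Spec\cO(S')^H$ and that $C'\to M'$ is finite and surjective. Thus $S'\to M'$ is surjective and its geometric fibres are orbits. It is universally open: after any base change, the complement of the image of an open set $\Omega$ is the image of the closed set $C'\setminus H\Omega$.

The images of the schemes $M'$ cover $M=q(S)$. Hence $M$ is open in $\overline M$, and $q:S\to M$ is a universally open geometric quotient. The morphism $M\to B$ is separated, of finite type and quasi-finite. It is therefore quasi-affine, and $M$ is quasi-projective.
\end{proof}

\begin{thm}\label{level}
Let $H$ act on a locally closed subscheme $X\subseteq\PP^n$. Every component $S$ of a level set of $\tau$ has a quasi-projective geometric quotient $M$, which is a coarse moduli space for $[S/H]$.
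\end{thm}

\begin{proof}
Propositions \ref{chow} and \ref{zmt} give $M$. It remains to show that $S\to M$ is initial among invariant maps to algebraic spaces, which is not automatic for geometric quotients \cite{Ko}. By \cite[Theorem 3.16]{Ry}, a universally open geometric quotient has this property if $j:H\times S\to S\times_MS$ is universally submersive. For that it suffices to lift, after extension, every point of $S\times_MS$ with values in a discrete valuation ring.

Such a ring has an extension $\kk'[[t]]$ with $\kk'\supseteq\kk$ algebraically closed. Since $\tau$ commutes with field extension, we may assume that $\kk'=\kk$. We then have two arcs in $S$ whose generic points lie in one orbit, as do their special points. They are steady by Proposition \ref{semicont}, and Lemma \ref{lift} gives the lift.
\end{proof}

\section{Stratifying quotient stacks intrinsically}\label{sec strat}

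\subsection{Steady stratifications}

\begin{definition}
A \emph{steady stratification} of an $H$-scheme $X$ is a finite partition into invariant locally closed subsets, each with one component, such that an arc is steady in $X$ if and only if it lies in a single stratum.
\end{definition}

\begin{lemma}\label{unique}
A steady stratification is unique if it exists, and it depends only on $[X/H]$. Let $\phi:X'\to X$ be an equivariant closed immersion or, in characteristic $0$, a finite equivariant morphism. Then the components of the preimages of the strata form a steady stratification of $X'$.
\end{lemma}

\begin{proof}
By Lemma \ref{arcs}, each of two steady stratifications refines the other.

Every $R$-point of $[X/H]$ lifts to an arc $f$, since $H$ is smooth. The stabilisers of $x$ and $\eta$ are automorphism groups of points of the stack. The substack $[O_f/H]$ is the schematic image of $\Spec R\to[X/H]_R$, and multiplicities of components are preserved by smooth pullback. So steadiness is a property of the $R$-point of the stack.

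For $\phi$ as stated we have $N_y=N_{\phi(y)}$, and $\phi$ preserves $r$ and $\kappa$. When these agree at the two points of an arc $f$ in $X'$, the arcs $f$ and $\phi\circ f$ have the same $\cN$ and the same $F$. They have the same $\overline F$ because $\phi$ is finite. By Lemma \ref{limit}, one is steady if and only if the other is.
\end{proof}

Call an immersion $X\subseteq\PP^n$ \emph{tight} if $O_{f,0}$ is dense in $\overline O_{f,0}$ for every arc $f$ in $X$. This says that no component of a limit of orbits is lost at infinity.

\begin{prop}\label{tight}
For a tight immersion, the components of the level sets of $\tau$ form a steady stratification. It satisfies i) and ii) of Theorem \ref{main}.
\end{prop}

\begin{proof}
By Proposition \ref{semicont} an arc is steady exactly when $\tau$ is constant on it. Declare $\gamma<\gamma'$ when $\cS_{\gamma'}$ has smaller type than $\cS_\gamma$. Then i) follows from the same proposition and Remark \ref{constructible}, and ii) is Theorem \ref{level}.
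\end{proof}

\subsection{Completing open unions of HKKN strata}
We now construct tight immersions for reductive groups. The construction is a version of algebraic and non-abelian symplectic cutting \cite{EG,MT}. We use the notation of \S\ref{sec hkkn}.

\begin{lemma}\label{cut}
For each $d\geqslant0$ there is an immersion $X_{\leqslant d}\subseteq\PP^n$ with the following property. If $O\subseteq(X_{\leqslant d})_R$ is a $G$-invariant closed subscheme with closure $\overline O\subseteq\PP^n_R$, then $O_0$ is dense in $\overline O_0$.
\end{lemma}

\begin{proof}
Choose $d'>d$ so that no $\|\beta\|$ lies strictly between $d$ and $d'$. Choose a Weyl-invariant rational polytope $\Pi$ of characters whose support function $\nu(\lambda)=\max_{\alpha\in\Pi}\langle\alpha,\lambda\rangle$ satisfies
\[
d\|\lambda\|<\nu(\lambda)<d'\|\lambda\|\qquad(\lambda\neq0).
\]
Extend $\nu$ to all 1-PSs of $G$ by conjugation. For $e$ large and divisible there is a faithful representation $\rho:G\to\GL(V)$ whose weights have convex hull $e\Pi$. Indeed, add to a fixed faithful representation the irreducible ones whose extreme weights are the vertices of $e\Pi$.

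Embed $G$ in $\PP(\kk\oplus\End V)$ by $g\mapsto[1:\rho(g)]$, and let $\overline G$ be its closure. Let $G$ act on $X\times\overline G$ by
\[
g\cdot(y,[b:A])=(gy,[b:A\rho(g)^{-1}]),
\]
with the linearisation $\cL^e\boxtimes\cO(1)$. Then
\[
\mu((y,1),\lambda)=e\bigl(\mu(y,\lambda)+\nu(\lambda)\bigr).
\]
By \ref{H1} and the Hilbert--Mumford criterion, $(y,1)$ is stable if $y\in X_{\leqslant d}$ and unstable otherwise. The orbit of $(y,g)$ contains $(gy,1)$. So the semistable points of $X\times G$ form the open set $X_{\leqslant d}\times G$, and all of them are stable.

Let $\pi$ be the quotient map to the projective scheme $Q=(X\times\overline G)\git G$. It follows that $(X_{\leqslant d}\times G)/G$ is open in $Q$, and $(y,g)\mapsto gy$ identifies it with $X_{\leqslant d}$. Choose any closed immersion $Q\subseteq\PP^n$.

Given $O$, let $O'$ be its closure in $X_R$. A GIT quotient over $R$ maps invariant closed sets to closed sets \cite{Se}. Hence $\pi((O'\times\overline G)^{ss})$ is closed in $Q_R$, and so it contains $\overline O$. Its special fibre is the image of $(O'_0\times\overline G)^{ss}$. Since $G$ is dense in $\overline G$, the subset
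\[
(O_0'\times\overline G)^{ss}\cap(X\times G)=O_0\times G
\]
is dense in $(O'_0\times\overline G)^{ss}$. Its image is $O_0$, so $\overline O_0$ lies in the closure of $O_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A closed immersion $X\subseteq\PP^n$ is tight. So Proposition \ref{tight} and Lemma \ref{unique} give i)--iv).

For v), let $f$ be a steady arc with $\eta\in S_\beta$, and put $d=\|\beta\|$. Apply Lemma \ref{cut} to $O=O_f\cap(X_{\leqslant d})_R$. Since $\overline O$ is nonempty and proper over $R$, its special fibre is nonempty, and hence so is $O_0$. By steadiness $O_{f,0}$ has support $\overline{Hx}$. This set therefore meets the invariant open set $X_{\leqslant d}$, so $x\in X_{\leqslant d}$. As $S_\beta$ is closed in $X_{\leqslant d}$, we get $x\in S_\beta$. By Lemma \ref{arcs}, each $\cS_\gamma$ lies in a single $S_\beta$.
\end{proof}

\subsection{The strata over the stable part of the centre}
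Fix $\beta$, and abbreviate $Y^{ss}_\beta$, $Z_\beta^{ss}$, $Z_\beta^\dagger$, $p_\beta$, $\lambda_\beta$, $U_\beta$, $L_\beta$ to $Y$, $Z$, $Z^\dagger$, $p$, $\lambda$, $U$, $L$. Put $T=\lambda(\GG_m)$. Then $Z^\dagger$ is an $L$-invariant open subset of the stable locus of $L/T$. Let
\[
Y^\dagger=p^{-1}(Z^\dagger),\qquad Y^\circ=Y^\dagger\setminus UZ^\dagger.
\]
By \ref{H2}, $S_\beta^\dagger$ is open in $S_\beta$ and is the disjoint union of $GZ^\dagger$ and $GY^\circ$. If $\beta=0$ then $Y^\circ$ is empty. If $\beta\ne0$, let $E$ be the quotient of $G\times\Af^1$ by the relation $[g\lambda(b),s]=[g,bs]$ for $b\in\GG_m$. It is a smooth affine variety containing $G$ as a dense open subset.

\begin{lemma}\label{finite}
The set $Y^\circ$ is open in $Y$, and the following morphisms are finite:
\begin{align}
U\times Z^\dagger&\to Y^\dagger,&(u,z)&\mapsto uz,\label{f1}\\
G/T\times Z^\dagger&\to S_\beta\times Z^\dagger,&(gT,z)&\mapsto(gz,z),\label{f2}\\
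E\times Y^\circ&\to S_\beta\times Y^\circ,&([g,s],y)&\mapsto(g\lambda(s)y,y).\label{f3}
\end{align}
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, a $\GG_m$-equivariant morphism of affine cones over a common base is finite if the preimage of the vertex section is, as a set, the vertex section. We apply this with $\GG_m$ acting through $\lambda$ on $Y$ and by conjugation on $U$.

If $uz\in Z$ with $z\in Z^\dagger$, then $uz=p(uz)=z$. The stabiliser of $z$ in $U$ is finite, as $\dim G_z=\dim T$. It is also stable under the contracting action of $\GG_m$, so $u=1$. Thus \eqref{f1} is finite and $Y^\circ$ is open.

Next consider the morphism of cones over $Y^\circ$
\begin{equation}\label{f4}
U\times\Af^1\times Y^\circ\to Y\times_ZY^\circ,\qquad(u,s,y)\mapsto(u\lambda(s)y,y).
\end{equation}
If $u\lambda(s)y=p(y)$, then $s=0$ because $y\notin UZ^\dagger$, and then $u=1$. So \eqref{f4} is finite too.

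The morphisms \eqref{f2} and \eqref{f3} are affine, so it remains to show that they are proper. The valuative criterion can be tested with generic point in a dense open subset of the source \cite[Tag 0894]{St}. Let $A$ be a valuation ring with algebraically closed fraction field $\Omega$. Let $y$ belong to $Z^\dagger(A)$ or $Y^\circ(A)$, and let $g\in G(\Omega)$ satisfy $gy\in S_\beta(A)$.

By \ref{H2} the map $G\times Y\to S_\beta$ is surjective on $A$-points. After multiplying $g$ on the left by an element of $G(A)$, we may thus assume that $gy\in Y(A)$. By \ref{H2} again, $g=ul$ with $u\in U(\Omega)$ and $l\in L(\Omega)$.

Now $l\,p(y)=p(gy)$ lies in $Z(A)$. It has the same image in the GIT quotient of $Z$ as $p(y)$, so it too lies in the stable locus. The action of $L/T$ on that locus is proper \cite[Corollary 2.5]{GIT}. Hence $l=\lambda(s)l_0$ with $s\in\Omega^*$ and $l_0\in L(A)$.

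If $y\in Z^\dagger(A)$, then $gy=u(l_0y)$, and \eqref{f1} gives $u\in U(A)$. So $gT=ul_0T$ is an $A$-point of $G/T$. If $y\in Y^\circ(A)$, then \eqref{f4}, applied to $(u,s,l_0y)$, gives $u\in U(A)$ and $s\in A$. So $[g,1]=[ul_0,s]$ is an $A$-point of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $S_\beta$ is closed in $X_{\leqslant\|\beta\|}$, Lemma \ref{cut} provides it with a tight immersion. We give it the steady stratification of Proposition \ref{tight}. Order all the strata first by $\|\beta\|$, and then by the order within each $S_\beta$. Properties i) and ii) follow.

A finite equivariant morphism preserves $\mu$ for the pulled back linearisation, so it pulls back HKKN strata to HKKN strata. Lemma \ref{unique} then gives iii), and shows that the stratification of $S_\beta$ depends only on $[S_\beta/G]$. An arc which is steady in $X$ lies in some $S_\beta$ by Theorem \ref{main} v). Restricting cycles to $X_{\leqslant\|\beta\|}$ shows that it is steady in $S_\beta$. With Lemma \ref{arcs}, this proves a).

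For b), steadiness and $\overline F$ are taken relative to $S_\beta$. By Lemma \ref{arcs} it suffices to prove two claims. First, every arc in $GZ^\dagger$ or in $GY^\circ$ is steady. Second, a steady arc which meets one of these two sets lies in it.

By \ref{H2} and \eqref{f1}, an arc in $GZ^\dagger$ or $GY^\circ$ can be moved into $Z^\dagger$ or $Y^\circ$ respectively, by ramifying and translating. For an arc in $Z^\dagger$ we have $N_x=T$ and $\cN=T_R$, and $\overline F=F=(G/T)_R$ by \eqref{f2}. For an arc in $Y^\circ$, \eqref{f3} shows that the stabilisers are finite, that $F=G_R$ and that $\overline F=E_R$. In both cases the arc is steady by Lemma \ref{limit}. This proves the first claim.

Now let $f$ be steady. If $x\in S_\beta^\dagger$ then $\eta\in S^\dagger_\beta$ by openness. The sets $GZ^\dagger$ and $GY^\circ$ have different orbit dimensions. So it remains to show that $\eta\in S^\dagger_\beta$ implies $x\in S_\beta^\dagger$. We may assume that $f$ lies in $Y$. Since $Gz\cap Z=Lz$ for $z\in Z$, it is enough to show that $Gp(x)$ is closed in $S_\beta$ and has dimension $\dim G/T$. By Lemma \ref{limit}, the complement of $F\cup\overline F_K$ in the normal scheme $\overline F$ has codimension at least two. So every morphism from $F\cup\overline F_K$ to an affine scheme extends to $\overline F$.

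\medskip\noindent\textbf{Case 1.} Suppose that $\eta\in GZ^\dagger$. Since $r$ and $\kappa$ agree at $x$ and $\eta$, the group $G_x^\circ$ is a torus of dimension $\dim T$. By Lemma \ref{stab} we may take $\cN$ to be a split torus, so $F$ is affine. By \eqref{f2} we have $\overline F_K=F_K$. The identity of $F$ therefore extends to $\overline F$, and $\overline F=F$ by separatedness. Thus $Gx$ is closed in $S_\beta$, and it equals $Gp(x)$.

\medskip\noindent\textbf{Case 2.} Suppose that $\eta\in Y^\circ$, so that $F=G_R$. As $E_R$ is normal, the map $[g,s]\mapsto g\lambda(s)f$ factors through a morphism $E_R\to\overline F$. By \eqref{f3} this restricts to an isomorphism $F\cup E_K\to F\cup\overline F_K$. The inverse extends to $\overline F$ because $E_R$ is affine, so $E_R\cong\overline F$. Hence the map $E\to S_\beta$ defined by $x$ is finite. The image of the divisor $\{s=0\}\cong G/T$ is $Gp(x)$, which is therefore closed of dimension $\dim G/T$.
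\end{proof}

\medskip\noindent\textbf{Example: configurations on the line.}
Let $X=(\PP^1)^n$ with its Segre embedding, in characteristic $0$.

First let $H=\GG_a$ act by translation; this group has no internal grading. Let $I$ be the set of indices at which $x$ has a finite entry. If $I\neq\emptyset$ then $\tau(x)=(1,0,|I|)$. So the strata are indexed by the subsets $I$, and for $I\neq\emptyset$ the quotient is $\Af^{|I|-1}$.

Next let $H=\SL(2)$. Suppose that $x$ has $l\geqslant3$ distinct entries, with multiplicities $n_1,\dots,n_l$. Its stabiliser is $\{\pm1\}$, and its orbit projects birationally onto any three factors with distinct entries. Hence
\[
\tau(x)=\Bigl(3,\ 0,\ 12\sum_{i<j<k}n_in_jn_k\Bigr).
\]
The type drops whenever entries collide, and there are only finitely many orbits with $l\leqslant2$. So the strata of Theorem \ref{main} record which entries coincide, and their quotients are points and the spaces $M_{0,l}$. In Theorem \ref{main2} all the stable configurations form one stratum.

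\subsection{The role of projectivity}

\begin{prop}\label{sharp}
Let $\mathcal C$ be either the class of quasi-projective $\GG_m$-varieties or the class of complete $\GG_m$-varieties. One cannot assign to every $X\in\mathcal C$ a finite partition into invariant locally closed strata with separated geometric quotients, in such a way that every equivariant closed immersion maps strata into strata.
\end{prop}

\begin{proof}
Suppose that such an assignment exists. An irreducible member of $\mathcal C$ has a unique dense stratum. It is open and is preserved by all equivariant automorphisms. So $\GG_m\times\Af^1$ is a single stratum, and $\GG_m\times\PP^1$ lies in one stratum of $\PP^1\times\PP^1$, where $\GG_m$ scales the first factors.

In the quasi-projective case, let $\GG_m$ act on $\Af^3$ with weights $1,-1,0$ on the coordinates $a,b,c$. Put
\[
X=\Af^3\setminus\bigl(\{a=c=0\}\cup\{b=0,\ c=1\}\bigr).
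\]
The closed subvarieties $\{c=0\}$, $\{c=1\}$ and $\{ab=\alpha\}$, for $\alpha\neq0$, are equivariantly isomorphic to $\GG_m\times\Af^1$. The dense stratum $S$ meets some $\{ab=\alpha\}$ and so contains it. It therefore meets, and so contains, both $\{c=0\}$ and $\{c=1\}$. In particular it contains $(1,0,0)$ and $(0,1,1)$. Being open, it contains $(1,0,c)$ and $(0,1,c)$ for general $c$. These points lie in different orbits. But they are the limits as $t\to0$ of $(1,t,c)$ and $(t,1,c)$, which lie in one orbit. Thus $S$ has no separated geometric quotient.

In the complete case, let $\GG_m$ scale the first factor of $\PP^1\times\PP^2$, and let $\widetilde X$ be the blow-up at a point $(0,o)$. Choose a line $\ell_0$ through $o$. The fibre over $o$ of the strict transform of $\PP^1\times\ell_0$ is a curve $C=C_1\cup C_2$, and each $C_i$ is equivariantly isomorphic to $\PP^1$ with the scaling action. Choose distinct points $b_1,b_2\neq o$, and let
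\[
D=C\sqcup(\PP^1\times\{b_1\})\sqcup(\PP^1\times\{b_2\})\longrightarrow C
\]
be the identity on $C$ and an equivariant isomorphism from $\PP^1\times\{b_i\}$ to $C_i$. Since $\widetilde X$ is projective, the pinching $X=\widetilde X\sqcup_DC$ exists as a scheme \cite[Th\'eor\`eme 5.4]{Fe}. The map $\widetilde X\to X$ is finite and birational, so $X$ is a complete $\GG_m$-variety.

For a general line $\ell$ through $b_i$, the surface $\PP^1\times\ell$ meets $D$ only in $\PP^1\times\{b_i\}$, which embeds in $C$. So $\PP^1\times\ell\to X$ is a closed immersion. The set $\GG_m\times\ell$ meets the dense stratum $S$ of $X$ and is therefore contained in it. Hence $S$ contains the open orbits of both $C_1$ and $C_2$. Let $t$ be a parameter on $\ell_0$ at $o$. The points $(1,t)$ and $(t,t)$ lie in one orbit, and their limits lie in these two different open orbits. Again $S$ has no separated geometric quotient.
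\end{proof}

\section{Stacks exhausted by quotient stacks}\label{sec stacks}

A stratum $\mathfrak S$ of a $\Theta$-stratification is a closed substack of an open substack $\cM'\subseteq\cM$. It is identified with a union of connected components of the stack $\Filt(\cM')$ of filtered points, and its centre is the corresponding union of components of the stack of graded points \cite{HL}. The semistable locus corresponds to trivial filtrations and is its own centre.

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $\mathfrak S$ is connected. As it is quasi-compact, we may shrink $\cM'$ around it so that $\cM'=[V/\GL_n]$. By \cite[Theorem 1.4.7]{HL}, $\Filt(\cM')$ is the disjoint union, over conjugacy classes of 1-PSs $\lambda$, of the quotients of the attracting loci of $\lambda$ in $V$ by the parabolic subgroups of $\lambda$. The stack of graded points has the same description in terms of fixed loci and Levi subgroups.

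Hence $\mathfrak S=[Y/P]$ has centre $[Z/L]$, where $P=U\rtimes L$ is the parabolic subgroup of a 1-PS contracting $Y$ onto its fixed locus $Z$. The retraction $Y\to Z$ is affine of finite type \cite{Dr}, and is the good quotient by this 1-PS.

Let $M$ be the adequate moduli space of $[Z/L]$. An adequately affine morphism of algebraic spaces is affine \cite[Theorem 4.3.1]{Al}, so $Z\to M$ is affine. The composite $\pi:Y\to M$ is therefore affine and $P$-invariant, and $\cO_M=(\pi_*\cO_Y)^L$. We will show that the $P$-scheme $Y$ has a tight immersion. The theorem then follows from Proposition \ref{tight} and Lemma \ref{unique}.

Choose an ample line bundle $A$ on $M$ with sections $s_i$ whose non-vanishing loci are affine and cover $M$. For $e$ large, choose a finite-dimensional $L$-submodule $B\subseteq H^0(Y,\pi^*A^e)$ which contains the $s_i^e$ and is such that $B/s_i^e$ generates $\cO(Y_{s_i})$ for each $i$. This embeds $Y$ as a closed $L$-subscheme of $\bigcup_i\{s_i^e\neq0\}\subseteq\PP(B^*)$. Let $\overline Y$ be its closure. As the $s_i$ are invariant, $M$ is open in $\overline Y\git L$ and $Y$ is its preimage in $\overline Y^{ss}$.

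Let $f$ be an arc in $Y$, and form $O_f\subseteq Y_R$ for the action of $P$. Since $\pi$ is $P$-invariant, $O_f$ lies over the graph of $\pi\circ f$. This graph is closed in $(\overline Y\git L)_R$. So $O_f$ is an $L$-invariant closed subscheme of $(\overline Y^{ss})_R$. Lemma \ref{cut}, applied to $L$ with $d=0$, gives an immersion of $\overline Y^{ss}$ whose restriction to $Y$ is tight for $P$.
\end{proof}

The quotient presentations were used to find a tight immersion. We make no claim for stacks which have no such presentations.

\section{Applications}\label{sec appl}

\subsection{Subschemes of a projective variety}
Let $Y$ be a projective variety with a very ample line bundle $A$, and let $H$ be the linear algebraic group of automorphisms of $Y$ preserving the class of $A$. It acts on the Hilbert scheme of subschemes of $Y$ with any given Hilbert polynomial. By Theorem \ref{main}, the stack of such subschemes modulo $H$ has a canonical finite stratification whose strata have quasi-projective coarse moduli spaces. Hypersurfaces in toric varieties are treated in \cite[\S5.1]{BHK}, using the fact that the automorphism group is then internally graded. Here nothing needs to be known about the structure of $H$.

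\subsection{Principal bundles on a curve}
Let $G$ be reductive, and let $C$ be a smooth projective curve of genus at least two, in characteristic $0$. The stack of $G$-bundles on $C$ is exhausted by quotient stacks. Its Harder--Narasimhan stratification is a $\Theta$-stratification, whose centres are stacks of semistable bundles of fixed topological type for Levi subgroups of $G$ \cite{HL,AHH}. These have projective moduli spaces \cite{Ra}. Theorem \ref{main3} therefore divides each Harder--Narasimhan stratum canonically into finitely many strata with quasi-projective coarse moduli spaces.

Cooper and Modin \cite{CM} construct coarse moduli spaces of unstable bundles under conditions which include stability of the associated Levi bundle and a restriction on unipotent automorphisms. Our strata are less explicit than their stable loci, but every $G$-bundle lies in one of them.

\begin{thebibliography}{99}
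\bibitem{Al} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).
\bibitem{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem{AF} P. Aluffi and C. Faber, \emph{Linear orbits of $d$-tuples of points in $\PP^1$}, J. reine angew. Math. 445 (1993).
\bibitem{BHK} G. B\'erczi, V. Hoskins and F. Kirwan, \emph{Stratifying quotient stacks and moduli stacks}, arXiv:1711.10215.
\bibitem{CM} G. Cooper and L. Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.
\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Springer, 1970.
\bibitem{DR} J. Dixmier and M. Raynaud, \emph{Sur le quotient d'une vari\'et\'e alg\'ebrique par un groupe alg\'ebrique}, in Mathematical analysis and applications, Part A, Academic Press, 1981.
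\bibitem{Dr} V. Drinfeld, \emph{On algebraic spaces with an action of $\GG_m$}, arXiv:1308.2604.
\bibitem{EG} D. Edidin and W. Graham, \emph{Algebraic cuts}, Proc. Amer. Math. Soc. 126 (1998).
\bibitem{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003).
\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.
\bibitem{HHJ} E. Hamilton, V. Hoskins and J. Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.
\bibitem{He} W. Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. 55 (1979).
\bibitem{IN} A. Ib\'a\~nez N\'u\~nez, \emph{Refined Harder--Narasimhan filtrations in moduli theory}, arXiv:2311.18050.
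\bibitem{Ka} M. Kapranov, \emph{Chow quotients of Grassmannians I}, arXiv:alg-geom/9210002.
\bibitem{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997).
\bibitem{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem{Ko} J. Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann. of Math. 145 (1997).
\bibitem{MT} J. Martens and M. Thaddeus, \emph{On non-abelian symplectic cutting}, arXiv:1202.3077.
\bibitem{Mo} L. Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.
\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
\bibitem{Ne} L. Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. 106 (1984).
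\bibitem{PY} G. Prasad and J.-K. Yu, \emph{On quasi-reductive group schemes}, J. Algebraic Geom. 15 (2006).
\bibitem{Ra} A. Ramanathan, \emph{Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996).
\bibitem{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956); \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. 35 (1963).
\bibitem{Ry} D. Rydh, \emph{Existence and properties of geometric quotients}, J. Algebraic Geom. 22 (2013).
\bibitem{Se} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).
\bibitem{St} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.
\end{thebibliography}

\end{document}
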